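\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xu}{\underline{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathrm{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A median rule for predicting the time at which a L\'evy process attains its supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study how to stop a L\'evy process $X$ as close as possible, in $L^1$, to the time of its supremum. For an infinite horizon, Baurdoux and van Schaik showed that one should stop when the reflected process reaches a fixed level, which they computed for processes without positive jumps. We identify this level for every L\'evy process drifting to $-\infty$. Start $X$ from an independent copy of its ultimate supremum and run it until it enters $(-\infty,0]$; the level is the median of the greatest height reached. The value function is an expected occupation time of the same path. We deduce a necessary and sufficient condition for smooth pasting and show that regularity downwards is neither necessary nor sufficient. Smooth pasting can fail even when $X$ has unbounded variation. Finally, for a finite horizon and an arbitrary L\'evy process, we characterise the optimal boundary as the unique solution of a first exit equation and give conditions for its continuity.
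\end{abstract}

\noindent{\footnotesize Keywords: L\'evy processes, optimal prediction, optimal stopping, smooth pasting, duality.}

\noindent{\footnotesize Mathematics Subject Classification (2020): 60G40, 60G51, 62M20}

\section{Introduction}

The subject of this paper is the following optimal prediction problem. A L\'evy process $X$ is observed up to a horizon $T\in(0,\infty]$, and $\theta_T$ is the time at which it attains its supremum over this period. Although $\theta_T$ is not a stopping time, we wish to approximate it by one, that is, to solve
\begin{equation}\label{problem}
\inf_{\tau\le T}\EE[|\theta_T-\tau|].
\end{equation}

For Brownian motion and $T<\infty$ the solution goes back to \cite{GPS,Urusov}. Du Toit and Peskir \cite{dTP} added a drift. They showed that one should stop when the reflected process $\Xb-X$ reaches a continuous decreasing boundary, which is the unique solution of an integral equation. They also pointed out that the stopping set keeps its shape for general L\'evy processes.

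The work closest to ours is that of Baurdoux and van Schaik \cite{BvS}, who take $T=\infty$. They assume that $X$ drifts to $-\infty$, that it is not compound Poisson and that $\theta_\infty$ has finite mean. Their main theorem states that the boundary is a constant $y^*$. They give an implicit equation for $y^*$ when $X$ is irregular downwards, and an explicit one when $X$ is spectrally negative. With $F$ the distribution function of the ultimate supremum, they prove smooth pasting if $X$ is regular downwards and $F$ is Lipschitz, and its absence if $X$ is irregular downwards and $F$ has a positive derivative. Later work treats positive self-similar Markov processes \cite{BKO}, the distance in space to the supremum \cite{CvS} and the last zero \cite{BP}, in each case with one-sided jumps.

We obtain three improvements. First, Theorem \ref{thm_median} gives $y^*$ and the value function for every L\'evy process drifting to $-\infty$. The level is the median of
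\[ R=M+\sup\{X_t : 0\le t\le\Gamma\},\qquad \Gamma=\inf\{t\ge0: M+X_t\le0\}, \]
where $M$ is an independent copy of the ultimate supremum.

Second, we settle the question of smooth pasting. In view of \cite{BvS} and of the American put \cite{AK}, one expects it to hold precisely when $X$ is regular downwards, with no condition on $F$. Both implications turn out to be false (Theorem \ref{thm_counter}). The correct necessary and sufficient condition is given in Theorem \ref{thm_pasting}.

Third, Theorem \ref{thm_finite} solves (\ref{problem}) for $T<\infty$ and every L\'evy process. As mentioned, the shape of the stopping set is already in \cite{dTP}. What is new is a closed equation which determines the boundary uniquely, a formula for the value, and a criterion for continuity of the boundary. We do not study smooth pasting when $T<\infty$.

Our main tool is the classical duality between reflection and absorption \cite{Siegmund}. It is known to express the stationary law of a doubly reflected L\'evy process through an exit problem \cite{AP}, a fact used for ergodic control in \cite{MO}. The link between optimal stopping and a time-reversed first passage problem is familiar from Root's embedding \cite{CW,GOZ} and from the inverse first-passage problem \cite{EJ}. Our discretisation for $T<\infty$ is modelled on \cite{Anulova,EJ}, and the passage to the limit uses the idea of \cite{BC}.

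Section \ref{sec_prel} contains notation and three lemmas, whose proofs are deferred to the Appendix. The results for $T=\infty$ are stated in Section \ref{sec_main} and proved in Sections \ref{sec_proof1} and \ref{sec_proof2}. Section \ref{sec_finite} deals with a finite horizon, and Section \ref{sec_onesided} with one-sided jumps.

\section{Preliminaries}\label{sec_prel}

Let $X$ be a L\'evy process started at $0$, with L\'evy measure $\Pi$ and exponent $\Psi$, so that $\EE[e^{\mathrm{i}zX_t}]=e^{-t\Psi(z)}$. Let $\mathbf F=(\mathcal F_t)$ be its naturally enlarged filtration. We use \cite{Bertoin,Kyprianou,Sato} as general references. Write $\Xb_t=\sup_{s\le t}X_s$, $\Xu_t=\inf_{s\le t}X_s$ and
\[ Y^y_t=(y\vee\Xb_t)-X_t,\qquad F_r(y)=\PP(\Xb_r\le y),\qquad F=F_\infty . \]
The process $Y^y$, $y\ge0$, is strong Markov. A distribution function and its measure are denoted by the same letter. The \emph{median} of $F$ is $\m=\inf\{y\ge0:F(y)\ge1/2\}$, and likewise for other laws.

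Put $\tau^+(x)=\inf\{t>0:X_t>x\}$ and $\tau^-(x)=\inf\{t>0:X_t<x\}$. We call $X$ \emph{regular upwards} if $\tau^+(0)=0$ a.s., and \emph{regular downwards} if $\tau^-(0)=0$ a.s. Processes of unbounded variation are both \cite[Theorem 6.5]{Kyprianou}. The process \emph{creeps upwards} if $\PP(X_{\tau^+(x)}=x,\ \tau^+(x)<\infty)>0$ for some, equivalently all, $x>0$. We take the following facts from \cite[Section 2]{BvS}. If $X$ drifts to $-\infty$ and is not compound Poisson, then $F$ is continuous on $[0,\infty)$, and $F(0)=0$ if and only if $X$ is regular upwards. If in addition $X$ creeps upwards, then $F$ is Lipschitz on $[0,\infty)$.

The first lemma is the duality mentioned in the introduction.

\begin{lemma}\label{lem_dual}
For $x\in\mathbb R$ and $y,t\ge0$,
\[ \PP(x+X_s>0\text{ for all }s\le t,\ x+X_t>y)=\PP(Y^y_t<x). \]
\end{lemma}

The second collects consequences of the Wiener--Hopf factorisation.

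\begin{lemma}\label{lem_H}
Suppose that $X$ drifts to $-\infty$, and let $H(y)=\EE[\tau^-(-y)]$ for $y\ge0$. Then $H$ is finite, non-decreasing, right-continuous and subadditive, and $H(0)=0$ if and only if $X$ is regular downwards. If $X$ is not compound Poisson, then for Borel sets $B$
\begin{equation}\label{WH}
\int_0^\infty\PP(\Xb_t\in B,\ Y^0_t\le y)\,\dd t=F(B)H(y),
\end{equation}
and there is a constant $C$ such that $F(\eps)H(\eps)|\Psi(1/\eps)|\le C$ for all $\eps>0$.
\end{lemma}

The third is needed only for a finite horizon.

\begin{lemma}\label{lem_Fr}
Let $0<r<\infty$.
\begin{itemize}
\item[(i)] Unless $X$ is a compound Poisson process plus a non-negative drift, $F_r$ has no atoms in $(0,\infty)$.
\item[(ii)] The support of $F_r$ is an interval if $X$ has no positive jumps, or arbitrarily small positive jumps, or unbounded variation.
\end{itemize}
\end{lemma}

\section{Predicting the time of the supremum with an infinite horizon}\label{sec_main}

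Let $\theta_T=\inf\{t\ge0:\Xb_t=\Xb_T\}$ and $\theta=\theta_\infty$. Whenever $T=\infty$ we assume that $X$ drifts to $-\infty$. We begin with the reduction used in \cite{Urusov,dTP,BvS}. We have $|\theta_T-\tau|-\theta_T=\int_0^\tau(2\cdot\one_{\{\theta_T\le t\}}-1)\,\dd t$ and $\PP(\theta_T\le t\mid\mathcal F_t)=F_{T-t}(Y^0_t)$. Hence, for stopping times $\tau\le T$ with finite mean,
\begin{equation}\label{reduction}
\EE[|\theta_T-\tau|-\theta_T]=\EE\left[\int_0^\tau\big(2F_{T-t}(Y^0_t)-1\big)\,\dd t\right].
\end{equation}
For $T=\infty$ we therefore consider
\begin{equation}\label{defV}
V(y)=\inf_\tau\EE\left[\int_0^\tau\big(2F(Y^y_t)-1\big)\,\dd t\right],\qquad y\ge0,
\end{equation}
where $\tau$ ranges over $\mathbf F$-stopping times with finite mean. If $\EE[\theta]<\infty$, then (\ref{problem}) equals $\EE[\theta]+V(0)$. If $\EE[\theta]=\infty$, then (\ref{problem}) is infinite, and it is suggested in \cite{BvS}, following \cite{GHP}, to minimise the left-hand side of (\ref{reduction}) instead. Solving (\ref{defV}) covers both cases.

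Let $M$ have law $F$ and be independent of $X$. Define
\[ \xi_t=M+X_t,\quad \Gamma=\inf\{t\ge0:\xi_t\le0\},\quad R=\sup_{0\le t\le\Gamma}\xi_t,\quad G(y)=\PP(R\le y), \]
and let $y^*$ be the median of $R$. Since $G(0)=F(0)$, we have $y^*=0$ if and only if $\m=0$.

Let $\zeta^+$ and $\zeta^-$ be the first times $t\ge0$ at which $\xi_t$ lies outside $(0,y^*]$ and $(0,y^*)$ respectively. If $G(y^*)=1/2$ or $y^*=0$, put $\zeta=\zeta^+$. Otherwise choose $p\in[0,1]$ with $pG(y^*)+(1-p)G(y^*-)=1/2$, and toss an independent coin to set $\zeta=\zeta^+$ with probability $p$ and $\zeta=\zeta^-$ with probability $1-p$.

\begin{theorem}\label{thm_median}
Let $X$ be any L\'evy process drifting to $-\infty$, and let $y^*$ be the median of $R$. For every $y\ge0$ the stopping time
\[ \tau^*=\inf\{t\ge0:Y^y_t\ge y^*\} \]
has finite mean and is optimal in (\ref{defV}). Furthermore,
\begin{equation}\label{formulaV}
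V(y)=-2\,\EE\left[\int_0^\zeta\one_{\{\xi_t>y\}}\,\dd t\right],
\end{equation}
and $V(y)<0$ if and only if $y<y^*$.
\end{theorem}

In particular, the value of (\ref{problem}) is $\EE[\theta]-2\EE[\zeta]$ when $\EE[\theta]<\infty$. As $V$ vanishes on $[y^*,\infty)$, \emph{smooth pasting} means that $V(y^*-\eps)=o(\eps)$ as $\eps\downarrow0$. Put
\[ \Delta(\eps)=\PP(y^*-\eps<R\le y^*). \]

\begin{theorem}\label{thm_pasting}
Suppose that $X$ drifts to $-\infty$, is not compound Poisson and has $\m>0$. Then $G(y^*)=1/2$, $y^*>\m$, and for all sufficiently small $\eps>0$
\begin{equation}\label{twosided}
\tfrac12H(\eps/3)\Delta(\eps/3)\le-V(y^*-\eps)\le2H(\eps)\Delta(\eps).
\end{equation}
Hence smooth pasting holds if and only if $H(\eps)\Delta(\eps)=o(\eps)$. In particular:
\begin{itemize}
\item[(i)] if $X$ is regular downwards, smooth pasting holds provided that either (a) $F$ is Lipschitz on compact subsets of $(0,\infty)$, or (b) $\liminf_{z\to\infty}|\Psi(z)|/z>0$;
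\item[(ii)] if $X$ is irregular downwards, smooth pasting holds if and only if $G$ has left derivative zero at $y^*$.
\end{itemize}
\end{theorem}

Condition (b) can be read off from the exponent. It holds, for instance, for normal inverse Gaussian processes. These do not creep, and their $F$ is not Lipschitz at $0$, so they are not covered by the smooth pasting result of \cite{BvS}. The next theorem shows that regularity alone does not decide the matter.

\begin{theorem}\label{thm_counter}
There are L\'evy processes with bounded jumps, negative mean and $\m>0$ of each of the following kinds.
\begin{itemize}
\item[(i)] $X$ has unbounded variation, so is regular downwards, and
\[ \limsup_{\eps\downarrow0}\frac{|V(y^*-\eps)|}{\omega(\eps)}=\infty . \]
Here $\omega$ is any prescribed positive function with $\omega(0+)=0$. For $\omega(\eps)=\eps$, smooth pasting fails.
\item[(ii)] $X$ is irregular downwards, is not compound Poisson, and smooth pasting holds.
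\end{itemize}
\end{theorem}

\begin{remark}
In these examples $\PP(X_t\ge0)$ decays exponentially, so $\EE[\theta]<\infty$ and the standing assumptions of \cite{BvS} hold. Thus neither of the two extra hypotheses on $F$ in that paper can simply be deleted. The running cost $2F-1$ is continuous in both examples, but it is not smooth. For a failure of smooth pasting at a regular boundary of a diffusion, see \cite{Peskir}.
\end{remark}

\section{Proof of Theorem \ref{thm_median}}\label{sec_proof1}

The proof rests on one identity. Stopping times for $\xi$ may depend on $M$ and on an independent randomisation.

\begin{lemma}\label{lem_identity}
Let $\zeta\le\Gamma$ be any stopping time for $\xi$ with finite mean, and put
\[ w(y)=-2\,\EE\left[\int_0^\zeta\one_{\{\xi_s>y\}}\,\dd s\right],\qquad k(y)=\PP(\xi_\zeta\le y). \]
Then for $y\ge0$ and every $\mathbf F$-stopping time $\tau$ with finite mean,
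\begin{equation}\label{identity}
\EE\left[\int_0^\tau(2F(Y^y_s)-1)\,\dd s\right]=w(y)-\EE[w(Y^y_\tau)]+\EE\left[\int_0^\tau(2k(Y^y_s)-1)\,\dd s\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $I_s=\one_{\{s<\Gamma,\ \xi_s>y\}}$. If $\rho\le\Gamma$ is a stopping time for $\xi$, then by Lemma \ref{lem_dual} the conditional expectation of $I_{\rho+t}$ given the past at $\rho$ is $\PP(Y^y_t<x)$ evaluated at $x=\xi_\rho$. Taking $\rho=0$ and $\rho=\zeta$ gives
\[ \EE[I_t]=1-\EE[F(Y^y_t)],\qquad \EE[I_{\zeta+t}]=1-\EE[k(Y^y_t)]. \]
Taking $\rho=s\wedge\zeta$ and integrating over $s<\zeta$ gives $\EE[w(Y^y_t)]=-2\EE[\int_0^\zeta I_{s+t}\,\dd s]$. Since $w(y)=-2\EE[\int_0^\zeta I_s\,\dd s]$, we obtain
\[ \EE[w(Y^y_t)]-w(y)=2\,\EE\left[\int_0^t(I_s-I_{\zeta+s})\,\dd s\right]=2\,\EE\left[\int_0^t(k-F)(Y^y_s)\,\dd s\right]. \]
This is (\ref{identity}) for deterministic $\tau=t$ and all $y$. If $\tau$ is bounded by $t$, apply the strong Markov property at $\tau$ and the deterministic case over the remaining time $t-\tau$. Subtracting the result from the identity at $t$ gives (\ref{identity}). The general case follows by dominated convergence, since $w$ is bounded.
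\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_median}]
If $y^*=0$, then $2F-1\ge0$ on $[0,\infty)$ and all claims are clear. Let $y^*>0$. Both $\tau^*$ and $\zeta$ are at most $\tau^-(-y^*)$, so they have finite mean.

We have $\{\xi_{\zeta^+}\le0\}=\{R\le y^*\}$. Also $\{\xi_{\zeta^-}\le0\}=\{R<y^*\}$ a.s. Indeed, on $\{R\ge y^*\}$ the passage times over $y^*-1/n$ increase to a time at most $\Gamma$, at which $\xi\ge y^*$ by quasi-left-continuity. By the choice of $\zeta$ it follows that
\[ \PP(\xi_\zeta\le0)=\PP(\xi_\zeta\ge y^*)=1/2 . \]
In Lemma \ref{lem_identity} we thus have $k\ge1/2$ on $[0,\infty)$, with equality on $[0,y^*)$. Moreover $w\le0$, with equality on $[y^*,\infty)$. The right-hand side of (\ref{identity}) is therefore at least $w(y)$ for every $\tau$, and equals $w(y)$ for $\tau=\tau^*$. So $V=w$ and $\tau^*$ is optimal.

Finally, if $y<y^*$ then $G(y)<1/2=\PP(\zeta=\Gamma)$. With positive probability $\xi$ therefore exceeds $y$ before $\zeta$, and $w(y)<0$ by right-continuity of the paths.
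\end{proof}

\section{Proof of Theorems \ref{thm_pasting} and \ref{thm_counter}}\label{sec_proof2}

For $0\le x\le a$ let $g_a(x)$ be the probability that $x+X$ enters $(-\infty,0]$ before it exceeds $a$. Then $G(a)=\int_{[0,a]}g_a\,\dd F$. For any $X$ drifting to $-\infty$,
\begin{equation}\label{gbounds}
F(a)\,g_a(x)\le F(a-x)\le g_a(x).
\end{equation}
For the second inequality, a path which never exceeds $a$ leaves $(0,a]$ downwards. For the first, a path which leaves downwards then stays at or below $a$ for ever with conditional probability at least $F(a)$.

In the next two lemmas $X$ is as in Theorem \ref{thm_pasting}.

\begin{lemma}\label{lem_G}
The function $G$ is continuous on $(0,\infty)$, $G(y^*)=1/2$ and $y^*>\m$.
\end{lemma}

\begin{proof}
For a fixed path of $X$, $R$ is a strictly increasing function of $M$. As $M$ has no atoms in $(0,\infty)$, neither has $R$. Hence $G(y^*)=1/2$.

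Next, $F(\m)=1/2$ and $\PP(0<M\le\m)>0$. From any $x\in(0,\m]$ the process exceeds $\m$ before entering $(-\infty,0]$ with positive probability. If $X$ has positive jumps, enough of them in a short time will do this. Otherwise $X$ is spectrally negative and the probability is a positive ratio of scale functions \cite[Theorem 8.1]{Kyprianou}. Therefore $G(\m)<F(\m)=1/2$.
\end{proof}

Write $a=y^*$, $g=g_a$ and $\rho_\eps=\inf\{t\ge0:\xi_t>a-\eps\}$ for $0<\eps<a/3$. The event $\{a-\eps<R\le a\}$ equals $\{\rho_\eps<\zeta,\ \xi_\zeta\le0\}$, so
\begin{equation}\label{Delta}
\Delta(\eps)=\EE[g(\xi_{\rho_\eps});\rho_\eps<\zeta].
\end{equation}
Since $F(a)\ge1/2$, (\ref{gbounds}) gives $F(a-x)\le g(x)\le2F(a-x)$. Now $F(a-\xi_{\rho_\eps})$ is the conditional probability that $\xi$ never exceeds $a$ after $\rho_\eps$, and $\sup_t\xi_t$ has law $F*F$. It follows that
\begin{equation}\label{Deltabounds}
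\Delta(\eps)\le2(F*F)((a-\eps,a])\qquad\text{and}\qquad\Delta(\eps)\le2F(\eps)\,\PP(\rho_\eps<\zeta).
\end{equation}

\begin{lemma}\label{lem_twosided}
The bounds (\ref{twosided}) hold.
\end{lemma}

\begin{proof}
For $x\le a$ let
\[ K_\eps(x)=\int_0^\infty\PP(x+\Xb_t\le a,\ x+X_t>a-\eps)\,\dd t . \]
On the event in the integrand, $Y^0_t<\eps$ and $\Xb_t\in(a-x-\eps,a-x]$. By (\ref{WH}),
\begin{equation}\label{Kbound}
K_\eps(x)\le H(\eps)\,F((a-x-\eps,a-x]).
\end{equation}
In particular $K_\eps(x)\le H(\eps)g(x)$ for $x\in(0,a]$. By (\ref{formulaV}), the strong Markov property and (\ref{Delta}),
\[ -V(a-\eps)\le2\,\EE[K_\eps(\xi_{\rho_\eps});\rho_\eps<\zeta]\le2H(\eps)\Delta(\eps). \]

For the lower bound let $x\in[a-\eps,a]$, and let $\EE_x$ refer to $\xi_0=x$. If $\Xb_t\le a-x$ and $Y^0_t\le\eps$, then $x+X_t>a-3\eps$. So (\ref{WH}) gives
\[ K_{3\eps}(x)\ge F(a-x)H(\eps)\ge\tfrac12g(x)H(\eps). \]
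By (\ref{Kbound}), subadditivity of $H$ and uniform continuity of $F$, we have for all small $\eps$ and all $z\le0$
\[ K_{3\eps}(z)\le3H(\eps)\sup_{u\ge a}F((u-3\eps,u])\le\tfrac14H(\eps). \]
Splitting the integral that defines $K_{3\eps}(x)$ at time $\zeta$ now yields
\[ \EE_x\left[\int_0^\zeta\one_{\{\xi_t>a-3\eps\}}\,\dd t\right]=K_{3\eps}(x)-\EE_x[K_{3\eps}(\xi_\zeta);\xi_\zeta\le0]\ge\tfrac14g(x)H(\eps). \]
Apply this at $x=\xi_{\rho_\eps}$ and use (\ref{formulaV}) and (\ref{Delta}) to get $-V(a-3\eps)\ge\frac12H(\eps)\Delta(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pasting}]
Only (i) and (ii) remain. Part (ii) is immediate, since there $H(0+)>0$. In part (i) we have $H(0+)=0$.

Assume (a). If two non-negative numbers have their sum in $(a-\eps,a]$, one of them lies in $[a/3,a]$. Conditioning on the other shows that $(F*F)((a-\eps,a])=O(\eps)$. So $\Delta(\eps)=O(\eps)$ by (\ref{Deltabounds}), and $H(\eps)\Delta(\eps)=o(\eps)$.

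Assume (b), so that $F(\eps)H(\eps)=O(\eps)$ by Lemma \ref{lem_H}. If $F(0)>0$, then $H(\eps)=O(\eps)$ while $\Delta(\eps)\to0$. If $X$ creeps upwards, (a) applies. In the remaining case $X$ is regular upwards and does not creep upwards, and by (\ref{Deltabounds}) it suffices to show that $\PP(\rho_\eps<\zeta)\to0$. These events decrease as $\eps\downarrow0$. On their intersection $M<a$ a.s., and by quasi-left-continuity $\xi$ equals $a$ at time $\lim\rho_\eps$, without having exceeded $a$ before. By regularity it exceeds $a$ immediately afterwards. So $X$ creeps over $a-M$, which has probability zero.
\end{proof}

The first counterexample is built from lattice processes, whose $G$ jumps at the median. The next lemma shows that a suitable perturbation leaves this mass concentrated.

\begin{lemma}\label{lem_stab}
Let $X^0$ be a compound Poisson process on $\delta\mathbb Z$ with jump rate $\lambda$, drifting to $-\infty$. Let $D^n$ be L\'evy processes independent of $X^0$ with $\EE[D^n_1]=-\eta_n<0$, where $\eta_n\to0$ and $\mathrm{Var}(D^n_1)/\eta_n^2\to0$. Use the superscript $n$ for quantities associated with $X^0+D^n$. Then $R^n\to R^0$ in law, and $\liminf_nH^n(\eps)\ge1/\lambda$ for each $\eps>0$.
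\end{lemma}

\begin{proof}
Doob's inequality on the intervals $[0,2^j]$, $j\ge0$, shows that
\[ \sup_{t\ge0}\frac{|D^n_t+\eta_nt|}{\eta_n(1+t)}\to0\quad\text{in }L^2 . \]
Construct $M^n$ from an independent copy of $(X^0,D^n)$. It suffices to argue along subsequences on which the above convergence is almost sure for both copies. Then $M^n\to M^0$ and $M^n\le M^0+o(\eta_n)$. Consequently $\xi^n\to\xi^0$ uniformly on compact sets, and
\[ \xi^n_t\le\xi^0_t-\eta_nt+o(\eta_n)\quad\text{for each fixed }t. \]
Choose $t_1>\Gamma^0$ such that $\xi^0$ is constant on $[\Gamma^0,t_1]$. We have $\xi^0\ge\delta$ before $\Gamma^0$ and $\xi^0_{t_1}\le0$, so $\Gamma^0\le\Gamma^n\le t_1$ for large $n$. Thus $R^n\to R^0$. Finally, the lower limit of the passage times of $X^0+D^n$ below $-\eps$ is at least the first jump time of $X^0$, and Fatou's lemma gives the claim about $H^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter} (i)]
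We choose recursively $u_k\in[1,2]$ and $\delta_k>0$, with $\delta_1=1$ and each $\delta_k/\delta_{k+1}$ an integer not less than $16$. Let $P^k$ and $Q^k$ be independent Poisson processes with rates $\delta_k^{-1}$ and $\delta_k^{-1}+u_k\delta_k^{-3/4}$. Put
\[ X^k=\sum_{j\le k}\delta_j(P^j-Q^j),\qquad X=\lim_{k\to\infty}X^k . \]
At time $1$ the $j$th summand has mean $-u_j\delta_j^{1/4}$ and variance at most $4\delta_j$. So the limit exists in $L^2$ and is a L\'evy process with bounded jumps and negative mean. It has unbounded variation, since each summand contributes at least $1$ to $\int|x|\,\Pi(\dd x)$. In particular $\m>0$. Whatever the choices,
\begin{equation}\label{tail}
\delta_{k+1}^{1/4}\le-\EE[X_1-X^k_1]\le4\delta_{k+1}^{1/4},\qquad\mathrm{Var}(X_1-X^k_1)\le5\delta_{k+1}.
\end{equation}

Suppose that $\delta_1,\dots,\delta_k$ and $u_1,\dots,u_{k-1}$ are fixed, and let $G^k$ be the function $G$ of $X^k$. For each $y\ge0$, $G^k(y)$ is strictly increasing in $u_k$. Indeed, raising $u_k$ adds independent negative jumps. This cannot increase $R$, and with positive probability it turns a path with $M>y$ into one with $M=0$. As $G^k$ is constant between lattice points, we can fix $u_k$ so that $G^k$ never takes the value $1/2$.

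Let $a_k$ be the median of $G^k$ and $\lambda_k$ the jump rate of $X^k$. Choose $c_k\in(0,1/\lambda_k)$ with $G^k(a_k-)<1/2-c_k$, and then $\eps_k\in(0,\delta_k)$ with $\omega(6\eps_k)\le c_k^2/k$. The points $a_k\pm\eps_k$ are continuity points of $G^k$, and $G^k(a_k)>1/2$. By (\ref{tail}) and Lemma \ref{lem_stab} we can take $\delta_{k+1}$ so small that, for all subsequent choices, the process $X$ satisfies
\[ G(a_k-\eps_k)<1/2-c_k,\qquad G(a_k+\eps_k)>1/2,\qquad H(\eps_k)>c_k . \]
This completes the recursion.

For the resulting process $y^*\le a_k+\eps_k$, so $\Delta(2\eps_k)\ge1/2-G(a_k-\eps_k)>c_k$. Since $\eps_k\to0$, (\ref{twosided}) gives $|V(y^*-6\eps_k)|\ge c_k^2/2\ge k\,\omega(6\eps_k)/2$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter} (ii)]
We use a classical type of singular subordinator (cf.\ \cite[Section 27]{Sato}). Let $Z=\sum_{k\ge1}2^{-k^2}P^k$, where the $P^k$ are now independent Poisson processes of rate $1$. For $q\ge1$ put $X^q=Z-N^q$, with $N^q$ an independent Poisson process of rate $q$. We index the associated quantities by $q$. Each $X^q$ has negative mean, is irregular downwards and is regular upwards, so $\m>0$. By Chernoff's bound there is a $\gamma>0$ such that $\PP(X^q_t\ge0)\le e^{-\gamma t}$ for all $q\ge1$ and $t\ge0$.

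Let $A$ be the set of numbers $n+\sum_kn_k2^{-k^2}$ with $n\in\mathbb Z$, integers $n_k\ge0$, and $n_k\le k$ for all large $k$. It is a countable union of sets each of which, for all large $j$, is covered by $(j+1)!$ intervals of length $\sum_{k>j}k2^{-k^2}$. So $A$ is Lebesgue null. By the Borel--Cantelli lemma, $X^q_t\in A$ a.s. Hence, with $q_j=1+j\gamma/2$, the measures
\[ \mu_j(\dd x)=\int_0^\infty te^{\gamma t/2}\,\PP(X^{q_j}_t\in\dd x)\,\dd t,\qquad x\ge0,\ j\ge1, \]
are finite and singular. Almost every $x>0$ therefore satisfies $\mu_j((x-\eps,x])=o(\eps)$ for every $j$. Fix such an $x$ below the median of $G^1$.

Taking $y=0$ in (\ref{WH}) shows that $H^q(0)F^q$ is dominated by $\int_0^\infty\PP(X^q_t\in\cdot)\,\dd t$. If $q\in[q_{j-1},q_j]$, comparing Poisson probabilities gives $\PP(X^q_t\in\cdot)\le e^{\gamma t/2}\PP(X^{q_j}_t\in\cdot)$. So $H^q(0)^2\,F^q*F^q\le\mu_j$, where $H^q(0)>0$. By (\ref{Deltabounds}) and Theorem \ref{thm_pasting} (ii), smooth pasting holds for any $q$ whose threshold equals $x$. It remains to find such a $q$.

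We have $G^1(x)<1/2$, and $G^q(x)\ge(F^q*F^q)(x)\to1$ as $q\to\infty$. The map $q\mapsto G^q(x)$ is continuous. To see this, couple the processes so that all lie below $X^1$ and so that $X^q=X^{q'}$ on $[0,L]$ with probability $e^{-|q-q'|L}$. For large $L$, outside an event whose probability is small uniformly in $q$, the variable $R^q$ is determined by its two underlying paths up to time $L$. Thus $G^q(x)=1/2$ for some $q$.

Finally, $G^q$ is strictly increasing, so that its median is $x$. Indeed, $Z_1$ has support $[0,\infty)$, $\PP(N^q_1=0)>0$, and $F^q(\eta)>0$ for all $\eta>0$ by (\ref{WH}). So for $0<y_1<y_2$ the event $\{y_1<M\le\sup_t\xi_t<y_2\}$ has positive probability, and on it $y_1<R<y_2$.
\end{proof}

\section{The case that the horizon is finite}\label{sec_finite}

In this section $X$ is an arbitrary L\'evy process and $r$ denotes the time remaining. Put
\[ h(r,y)=2F_r(y)-1,\qquad v(r,y)=\inf_{\tau\le r}\EE\left[\int_0^\tau h(r-t,Y^y_t)\,\dd t\right], \]
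\[ b(r)=\inf\{y\ge0:v(r,y)=0\},\qquad r_0=\sup\{r\ge0:F_r(0)\ge1/2\}. \]
By (\ref{reduction}), the value of (\ref{problem}) is $\EE[\theta_T]+v(T,0)$. If $r_0=\infty$, then $h\ge0$ and one stops at once, so we assume $r_0<\infty$. Note that $r_0=0$ when $X$ is regular upwards.

The path $\xi$ of Section \ref{sec_main} is now replaced by a stream of paths, born at unit rate. Under a $\sigma$-finite measure $\bP$, let $S$ be distributed according to Lebesgue measure on $(r_0,\infty)$. Given $S=s$, let $\xi_s$ have law $F_s$, let $(\xi_{s+t}-\xi_s)_{t\ge0}$ be a copy of $X$, and let $U$ be uniform on $(0,1)$, all three independent. Let $\mathcal G_r$ be generated by $S$, $\xi_S$ and the path up to time $r$. Stopping times for $\xi$ refer to the usual augmentation of $\mathcal G_r\vee\sigma(U)$. Put $\Gamma=\inf\{r\ge S:\xi_r\le0\}$.

A \emph{boundary} is a non-decreasing left-continuous function $c:(r_0,\infty)\to(0,\infty)$. An \emph{exit time} for $c$ is a stopping time $\zeta\ge S$ such that, $\bP$-a.e.,
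\[ 0<\xi_r\le c(r)\ \text{ for }S\le r<\zeta,\qquad\xi_\zeta\notin(0,c(\zeta))\ \text{ if }\zeta<\infty . \]
Thus the only freedom is whether to stop a path lying exactly on $c$. We call $c$ \emph{balanced} if it has an exit time for which
\begin{equation}\label{balance}
\bP(\zeta\le r,\ \xi_\zeta>0)=\frac{r-r_0}{2}\qquad\text{for all }r>r_0 .
\end{equation}
In words, paths leave through the top at half the rate at which they are born.

Usually there is no freedom at all. The largest exit time is $\zeta_c=\inf\{r\ge S:\xi_r\notin(0,c(r)]\}$. If $\zeta<\zeta_c$, then $\xi_S>0$ and $\xi_S=-\sup_{S\le u\le q}(\xi_u-\xi_S-c(u))$ for some rational $q$. This is a null event when the laws $F_s$ have no atoms in $(0,\infty)$. By Lemma \ref{lem_Fr}, therefore, unless $X$ is compound Poisson plus a non-negative drift, (\ref{balance}) is the equation
\begin{equation}\label{balance2}
\int_{r_0}^r\PP\big(M_s+X_t>c(s+t)\text{ for some }t\le r-s\text{ with }t<\Gamma_s\big)\,\dd s=\frac{r-r_0}{2}.
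\end{equation}
Here $M_s$ has law $F_s$ and is independent of $X$, and $\Gamma_s=\inf\{t\ge0:M_s+X_t\le0\}$. The only unknown in (\ref{balance2}) is $c$.

\begin{theorem}\label{thm_finite}
Let $X$ be any L\'evy process. Then $b$ is finite, non-decreasing and left-continuous, and it vanishes exactly on $[0,r_0]$. Moreover:
\begin{itemize}
\item[(i)] for every $T<\infty$ and $y\ge0$, the time $\inf\{t\ge0:Y^y_t\ge b(T-t)\}$ is optimal for $v(T,y)$;
\item[(ii)] the restriction of $b$ to $(r_0,\infty)$ is the unique balanced boundary, and with $\zeta$ as in (\ref{balance}),
\[ v(r,y)=-2\,\bP(S\le r<\zeta,\ \xi_r>y); \]
\item[(iii)] $b(0+)=0$, and if $b(r)<b(r+)$, then $F_r$ has mass on both sides of the interval $(b(r),b(r+))$ but none in it. In particular, $b$ is continuous if $X$ has unbounded variation, or no positive jumps, or arbitrarily small positive jumps.
\end{itemize}
\end{theorem}

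Some condition is needed for continuity. For a Poisson process $v(r,\cdot)$ is constant between integers, so $b$ is integer-valued and has jumps. We prove the theorem in four lemmas, allowing $b=\infty$ until this is excluded in Lemma \ref{lem_exist}.

\begin{lemma}\label{lem_basic}
The function $v\le0$ is non-increasing in $r$ and non-decreasing in $y$. The function $b$ is non-decreasing and left-continuous, and it vanishes exactly on $[0,r_0]$.
\end{lemma}

\begin{proof}
Monotonicity follows from that of $h$ and of $y\mapsto Y^y$. As $X$ a.s.\ does not jump at a fixed time, $r\mapsto F_r(y)$ is left-continuous. If $\tau$ gives a negative value at $(r,y)$, then by dominated convergence $\tau\wedge r'$ gives a negative value at $(r',y)$ for $r'$ slightly below $r$. So $b$ is left-continuous.

For $r\le r_0$ we have $h(r,\cdot)\ge0$, hence $b(r)=0$. For $r>r'>r_0$ choose $\eps>0$ with $F_{r'}(2\eps)<1/2$. Stopping at $(r-r')\wedge\inf\{t:Y^\eps_t>2\eps\}$ shows that $v(r,\eps)<0$.
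\end{proof}

Since $h(r,\cdot)\ge0$ for $r\le r_0$, we may restrict to $\tau\le r-r_0$ in $v(r,y)$ when $r>r_0$. Every boundary is extended by $0$ on $[0,r_0]$.

\begin{lemma}\label{lem_verif}
Let $c$ be balanced, with exit time $\zeta$ as in (\ref{balance}). For $r>r_0$ we have $v(r,y)=-2\bP(S\le r<\zeta,\ \xi_r>y)$, and $\tau_c=\inf\{t\ge0:Y^y_t\ge c(r-t)\}$ is optimal. Furthermore $b\le c$.
\end{lemma}

\begin{proof}
Let $w(r,y)=-2\bP(S\le r<\zeta,\ \xi_r>y)$, so that $w(r_0,\cdot)=0$. By (\ref{balance}) we can disintegrate
\[ \bP(\zeta\in\dd s,\ 0<\xi_\zeta\le y)=\tfrac12k(s,y)\,\dd s, \]
where $k(s,\cdot)$ is the distribution function of a probability measure on $[c(s),\infty)$. Lemma \ref{lem_dual}, applied at the times $S$ and $\zeta$, gives
\begin{align*}
\bP(S\le r<\Gamma,\ \xi_r>y)&=\int_{r_0}^r\EE[1-F_s(Y^y_{r-s})]\,\dd s,\\
\bP(\zeta\le r<\Gamma,\ \xi_r>y)&=\frac12\int_{r_0}^r\EE[1-k(s,Y^y_{r-s})]\,\dd s .
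\end{align*}
Subtracting, we find $w(r,y)=\EE[\int_0^{r-r_0}(h-k)(r-t,Y^y_t)\,\dd t]$. By the strong Markov property, for $\tau\le r-r_0$,
\[ \EE\left[\int_0^\tau h(r-t,Y^y_t)\,\dd t\right]=w(r,y)-\EE[w(r-\tau,Y^y_\tau)]+\EE\left[\int_0^\tau k(r-t,Y^y_t)\,\dd t\right]. \]
The right-hand side is at least $w(r,y)$. Now $k(s,y)=0$ for $y<c(s)$, and $w(s,y)=0$ for $y\ge c(s)$. As $t\mapsto c(r-t)$ is right-continuous, $Y^y_{\tau_c}\ge c(r-\tau_c)$. So equality holds for $\tau=\tau_c$. Thus $v=w$, which also gives $b\le c$.
\end{proof}

\begin{lemma}\label{lem_exist}
The function $b$ is finite and balanced.
\end{lemma}

\begin{proof}
\emph{Step 1: a discrete scheme.} Let $\delta=2^{-n}$ and $r_k=r_0+k\delta$. At each grid time we remove the highest surviving mass, up to a total of $\delta/2$. Precisely, put $p^n_{r_0}=1$ and define recursively
\[ \mu_k(\dd x)=\bE[p^n_{r_{k-1}};\ S\le r_k<\Gamma,\ \xi_{r_k}\in\dd x],\qquad\beta_k=\inf\{y\ge0:\mu_k((y,\infty))\le\delta/2\}, \]
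\[ p^n_{r_k}=p^n_{r_{k-1}}\big(1-\varphi_k(\xi_{r_k})\one_{\{S\le r_k<\Gamma\}}\big). \]
Here $\varphi_k$ equals $0$ below $\beta_k$ and $1$ above it, and $\varphi_k(\beta_k)\in[0,1]$ is chosen so that $\int\varphi_k\,\dd\mu_k=\min\{\delta/2,\mu_k((0,\infty))\}$. This equals $\delta/2$ if $\beta_k>0$.

Let $v_k(y)=-2\bE[p^n_{r_k};\ S\le r_k<\Gamma,\ \xi_{r_k}>y]$. By construction $v_k(y)=\min\{0,\delta-2\mu_k((y,\infty))\}$. Applying Lemma \ref{lem_dual} separately to the paths born before and after $r_{k-1}$ gives
\[ \mu_k((y,\infty))=-\tfrac12\EE[v_{k-1}(Y^y_\delta)]+\int_0^\delta\EE[1-F_{r_k-t}(Y^y_t)]\,\dd t . \]
Hence $v_0=0$ and
\[ v_k(y)=\min\left\{0,\ \EE\left[\int_0^\delta h(r_k-t,Y^y_t)\,\dd t+v_{k-1}(Y^y_\delta)\right]\right\}. \]
This is the dynamic programming equation for the problem $v(r_k,y)$ with $\tau$ restricted to $\{0,\delta,\dots,k\delta\}$. So $v_k$ is non-increasing in $k$. Since $|h|\le1$, rounding up stopping times gives $v(r_k,y)\le v_k(y)\le v(r_k,y)+\delta$.

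Let $\mathbb D$ be the union of the grids. As $\beta_k=\inf\{y\ge0:v_k(y)=0\}$, we conclude that $\beta_k\le b(r_k)$ and that
\begin{equation}\label{beta}
\text{if }r\in\mathbb D\text{ and }x<b(r),\text{ then for all large }n,\ \beta_k>x\text{ whenever }r_k\ge r .
\end{equation}

\emph{Step 2: the limit.} The variable $1-p^n_r$ lies in $[0,1]$ and vanishes outside $\{S\le r\}$, a set of finite measure. Along a subsequence it therefore converges weakly in $L^2(\bP)$, for every $r\in\mathbb D$, to a limit $1-p_r$. The following properties pass to the limit:
\begin{itemize}
\item $p_r\in[0,1]$ is $\mathcal G_r$-measurable and non-increasing in $r$;
\item $p_r=1$ on $\{S>r\}$, and $p_{r'}=p_r$ on $\{\Gamma\le r\}$ for $r'>r$;
\item $p_r=0$ on $\{S\le r<\Gamma,\ \xi_r>b(r)\}$.
\end{itemize}
Since $b>0$ on $(r_0,\infty)$, (\ref{beta}) shows that $\bE[1-p_r]=(r-r_0)/2$.

Define the stopping time $\rho=\inf\{r\in\mathbb D:p_r\le U\}$. As $\bP(p_r\le U)=(r-r_0)/2$ is continuous in $r$, we have $\{\rho\le r\}=\{p_r\le U\}$ a.e.\ for $r\in\mathbb D$. So $\rho$ has density $1/2$ on $(r_0,\infty)$. Also $S\le\rho\le\Gamma$ on $\{\rho<\infty\}$. Put $\zeta=\rho\wedge\Gamma$.

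\emph{Step 3: $\zeta$ is an exit time.} By the last property above, $\xi_r\le b(r)$ for $r\in\mathbb D\cap[S,\zeta)$. Right-continuity gives $\xi_r\le b(r+)$ on $[S,\zeta)$. At each of the countably many jump times $r$ of $b$ we have $\xi_r=\xi_{r-}\le b(r)$ a.e.\ on $\{S<r<\zeta\}$. So $0<\xi_r\le b(r)$ on $[S,\zeta)$.

Next fix $s<s'$ in $\mathbb D$, $x<b(s)$ and $\eta>0$. Let $s\le r<r'\le s'$, with $r,r'\in\mathbb D$. By (\ref{beta}), for large $n$ all mass removed during $(r,r']$ is removed above $x$. The Markov property at the grid times gives
\[ \bE[p^n_r-p^n_{r'};\ \xi_{r'}<x-\eta]\le\tfrac12(r'-r)\,\PP(\Xu_{r'-r}<-\eta). \]
The left-hand side converges to $\bP(r<\rho\le r',\ \xi_{r'}<x-\eta)$. Sum over a partition of $(s,s']$ into intervals of length $2^{-j}$, and let $\rho_j$ be $\rho$ rounded up to this partition. Then
\[ \bP(s<\rho\le s',\ \xi_{\rho_j}<x-\eta)\le\tfrac12(s'-s)\,\PP(\Xu_{2^{-j}}<-\eta)\to0 . \]
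Since $\xi_{\rho_j}\to\xi_\rho$, it follows that $\xi_\rho\ge b(s)$ a.e.\ on $\{s<\rho<\infty\}$. By left-continuity, $\xi_\rho\ge b(\rho)>0$ a.e.\ on $\{\rho<\infty\}$.

As $\rho$ has a positive density, $b$ must be finite. Moreover $\zeta$ is an exit time for $b$, and $\{\zeta\le r,\ \xi_\zeta>0\}=\{\rho\le r\}$ a.e., which gives (\ref{balance}).
\end{proof}

\begin{lemma}\label{lem_unique}
Part (iii) of Theorem \ref{thm_finite} holds, and $b$ is the only balanced boundary.
\end{lemma}

\begin{proof}
Let $c$ be balanced, with exit time $\zeta$, and put $\nu_r(\dd x)=\bP(S\le r<\zeta,\ \xi_r\in\dd x)$. By Lemma \ref{lem_verif}, $\nu_r((y,\infty))=-v(r,y)/2$. So $\nu_r$ does not depend on $c$, it is carried by $(0,b(r)]$, and its tails are non-decreasing in $r$.

Given $0<y_1<y_2$, call $f$ a \emph{test function} if it is smooth and non-decreasing, with $f=0$ on $(-\infty,y_1]$ and $f=1$ on $[y_2,\infty)$. With $\mathcal A$ the generator of $X$, Dynkin's formula reads
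\begin{equation}\label{dynkin}
\nu_r(f)+\bE[f(\xi_\zeta);\zeta\le r]=\int_{r_0}^rJ_f(s)\,\dd s,\qquad J_f(s)=\EE[f(\Xb_s)]+\nu_s(\mathcal Af).
\end{equation}
The function $\mathcal Af$ is bounded and continuous, and
\begin{equation}\label{Af}
\mathcal Af(x)=\int f(x+z)\,\Pi(\dd z)\ge0\qquad\text{for }x<y_1 .
\end{equation}
Hence $J_f$ is right-continuous, and for $s>r_0$
\[ J_f(s-)-J_f(s)=\bE[\mathcal Af(\xi_s);\zeta=s]\ge0, \]
because (\ref{balance}) forces $\xi_s\le0$ a.e.\ on $\{\zeta=s\}$.

We shall use the following observation twice.
\begin{quote}
$(*)$ If $b(r)<y_1$ and $J_f(r)=1/2$ for every test function $f$, then $F_r((y_1,y_2))=0$ and $1/2\le F_r(y_1)<1$.
\end{quote}
Indeed, by (\ref{Af}) both terms of $J_f(r)$ are non-negative and monotone in $f$. So $\EE[f(\Xb_r)]$ takes the same value for any two ordered test functions. This gives $F_r((y_1,y_2))=0$ and $1-F_r(y_1)=\EE[f(\Xb_r)]\le1/2$. If $F_r(y_1)=1$, then $\nu_r(\mathcal Af)=1/2$. In that case $r>0$ and $X$ has positive jumps, so $\Xb_r$ is unbounded, a contradiction.

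\emph{Jumps of $b$.} Take $c=b$, and suppose that $b(r)<y_1<y_2<b(r+)$. Then $r\ge r_0$ and $\nu_s(f)=0$ for $s\le r$. After time $r$, paths leave through the top at rate $1/2$, and they do so where $f=1$. So (\ref{dynkin}) gives $\int_r^{r'}J_f\ge(r'-r)/2$ for $r'>r$, whence $J_f(r)\ge1/2$.

If $r>r_0$, then $f\le1$ and (\ref{dynkin}) give $\int_{r'}^rJ_f\le(r-r')/2$ for $r_0<r'<r$, whence $J_f(r)\le J_f(r-)\le1/2$. If $r=r_0$, then $J_f(r)\le1-F_{r_0}(0)\le1/2$. In both cases $(*)$ applies. This excludes $r=0$ and proves the statement about $F_r$. The continuity assertions then follow from Lemma \ref{lem_Fr} (ii).

\emph{Uniqueness.} Suppose that $c(s')>b(s')$ for some $s'>r_0$. By left-continuity there are $s\in(r_0,s')$ and $y_1,y_2$ with $b(s')<y_1<y_2<c(s)$. For $r\in[s,s']$ we have $\nu_r(f)=0$, and all exits through the top during this period occur where $f=1$. By (\ref{dynkin}), $J_f=1/2$ on $[s,s')$, and $(*)$ applies there.

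If $X$ has no positive jumps, $(*)$ contradicts Lemma \ref{lem_Fr} (ii). So suppose that it has. By (\ref{Af}), $\mathcal Af$ is non-negative and non-decreasing on $(0,y_1)$, so $\nu_r(\mathcal Af)$ is non-decreasing in $r\in[s,s')$. The other term of $J_f(r)$ equals $1-F_r(y_1)$. It is strictly increasing in $r$, because $F_r(y_1)>0$ and the increments of $X$ are unbounded above. This contradicts $J_f=1/2$.
\end{proof}

Lemmas \ref{lem_basic}--\ref{lem_unique} together prove Theorem \ref{thm_finite}.

\section{Spectrally one-sided L\'evy processes}\label{sec_onesided}

We return to $T=\infty$. Integrating (\ref{gbounds}) locates the threshold in terms of $F$ alone.

\begin{cor}\label{cor}
If $X$ drifts to $-\infty$, then for $a\ge0$ with $F(a)>0$,
\[ (F*F)(a)\le G(a)\le\frac{(F*F)(a)}{F(a)} . \]
In particular, $y^*$ lies between the medians of $F$ and $F*F$. If $X$ has no negative jumps, the upper bound for $G$ is an equality.
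\end{cor}

\begin{proof}
The bounds follow from (\ref{gbounds}) and $G(a)=\int_{[0,a]}g_a\,\dd F$. Since $F*F\le G\le F$, the medians are ordered as stated. Without negative jumps a downward exit takes place exactly at $0$, so the first inequality in (\ref{gbounds}) is an equality.
\end{proof}

\begin{example}
Let $X$ be spectrally negative with scale function $W$. Then $F$ is exponential and $g_a(x)=1-W(x)/W(a)$ for $0<x\le a$. Integration by parts gives $G(a)=\int_{[0,a]}F\,\dd W/W(a)$. The equation $G(y^*)=1/2$ becomes $\int_{[0,y^*]}(2F-1)\,\dd W=0$, which is the one found in \cite{BvS}.
\end{example}

\begin{example}
Let $X$ be the compound Poisson process with jumps $+1$ and $-1$, whose rates have ratio $\varrho\in(0,1)$. Then $F(k)=1-\varrho^{k+1}$ for integers $k\ge0$. Downward exits again take place at $0$, so $G=(F*F)/F$. Hence $y^*$ is the smallest integer $k\ge0$ for which
\[ 2(k+1)(1-\varrho)\varrho^{k+1}\le1-\varrho^{k+1}. \]
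\end{example}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_dual}]
By time reversal \cite[Lemma II.2]{Bertoin}, $(X_t,\Xb_t-X_t)$ has the same law as $(X_t,-\Xu_t)$. Since $Y^y_t=\max\{y-X_t,\Xb_t-X_t\}$, we get
\[ \PP(Y^y_t<x)=\PP(x+\Xu_t>0,\ x+X_t>y). \]
On $\{x+\Xu_t\le0\}$ the passage times of $x+X$ below $1/n$ increase to a time $s\le t$, and $x+X_s\le0$ a.s.\ by quasi-left-continuity. So $\{x+\Xu_t>0\}$ a.s.\ coincides with the event that $x+X$ is positive on $[0,t]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_H}]
Finiteness is \cite[Proposition VI.17]{Bertoin}. Subadditivity follows from the strong Markov property, and the other elementary properties from $H(y)=\int_0^\infty\PP(\Xu_t\ge-y)\,\dd t$.

Let $\mathrm e_q$ be an independent exponential time of rate $q$. By the Wiener--Hopf factorisation \cite[Chapter VI]{Bertoin}, $\Xb_{\mathrm e_q}$ and $Y^0_{\mathrm e_q}$ are independent, and the latter has the law of $-\Xu_{\mathrm e_q}$. Therefore
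\[ \int_0^\infty e^{-qt}\PP(\Xb_t\le x,\ Y^0_t\le y)\,\dd t=\PP(\Xb_{\mathrm e_q}\le x)\int_0^\infty e^{-qt}\PP(\Xu_t\ge-y)\,\dd t . \]
Letting $q\downarrow0$ gives (\ref{WH}).

Let $\kappa$ and $\widehat\kappa$ be the Laplace exponents of the ascending and descending ladder height processes. The same factorisation states that, up to positive constants, $F$ and $H$ have Laplace--Stieltjes transforms $1/\kappa$ and $1/\widehat\kappa$, and $\Psi(z)=\kappa(-\mathrm iz)\widehat\kappa(\mathrm iz)$. Markov's inequality gives $F(\eps)H(\eps)\le C'/(\kappa(1/\eps)\widehat\kappa(1/\eps))$ for some constant $C'$. Since $|1-e^{\mathrm iu}|\le3(1-e^{-u})$ for $u\ge0$, the Laplace exponent $\phi$ of any possibly killed subordinator satisfies $|\phi(\pm\mathrm iz)|\le3\phi(z)$ for $z>0$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_Fr}]
(i) If $X$ has a Gaussian part or $\Pi$ is infinite, then $X_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{Sato}. If $\Xb_r=x>0$, then $x=X_t+\sup_{t\le s\le r}(X_s-X_t)$ for all small rational $t>0$. By independence this has probability zero. In the remaining case $X$ is compound Poisson plus a negative drift. A positive supremum is then the value of $X$ at one of its jump times, and each of these values has a continuous law.

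(ii) Suppose first that $X$ has no positive jumps. If it is deterministic or non-increasing, $F_r$ is a point mass. Otherwise $x\mapsto\tau^+(x)$ is a non-deterministic, possibly killed, subordinator, so $\PP(\tau^+(x)>r)>0$ for all $x>0$. If $y\ge0$ and $F_r(y)<1$, the strong Markov property at $\tau^+(y)$ shows that $F_r([y,y+x])>0$ for all $x>0$. So the support is an interval containing $0$.

Next let $z>0$ lie in the support of $\Pi$. Add to $X$ one independent jump, at a uniform time in $[0,\eps]$ and with size drawn from $\Pi$ restricted to $(z-\eps,z+\eps)$. The law of the new path is absolutely continuous with respect to that of $X$, and its supremum over $[0,r]$ tends to $\Xb_r+z$ in probability as $\eps\downarrow0$. The support of $F_r$ is thus invariant under adding $z$. If $z$ can be taken arbitrarily small, the support is a half-line.

Finally, suppose that $X$ has unbounded variation but does not have arbitrarily small positive jumps. Removing the positive jumps leaves a spectrally negative process $X'$ of unbounded variation. As $X'_r$ is unbounded above \cite[Theorem 24.10]{Sato}, the first case shows that its supremum over $[0,r]$ has support $[0,\infty)$. With positive probability, independently of $X'$, we have $X=X'$ on $[0,r]$. So $F_r$ has support $[0,\infty)$ too.
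\end{proof}

\end{document}
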